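\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\Ent}{\mathsf{H}}
\newcommand{\mb}{\mathbf}
\newcommand{\mc}{\mathcal}
\newcommand{\djo}{d_{\operatorname{joint}}}
\newcommand{\dse}{d_{\operatorname{sep}}}

\begin{document}
\title{Degrees of Freedom of Fading $K$-Pair Two-Way Relay Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $K$ pairs of $M$-antenna users that exchange messages through $N$ relay antennas over fading channels with a continuous distribution. We determine the sum degrees of freedom (DoF) for all $K$, $M$, and $N$, both when the $N$ antennas form one relay and when they are $N$ separate relays. For separate relays, the DoF is $4KMN/(2KM+N)$ whenever $2M\le N\le 2KM$. In particular, the two-way $K\times K\times K$ network with $K\ge2$ has $4K/3$ DoF, which was unknown even for $K=2$. For one relay, the same expression holds on a central interval of the ratio $N/M$, and the DoF is piecewise linear outside it. The achievability matches time slots in which the channels of each pair span the same subspace but split it differently between the two partners. The converse bounds allow the users to adapt their inputs to their past observations.
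\end{abstract}

\section{Introduction}
The degrees of freedom (DoF) of fully connected one-way relay networks are now well understood. With interference neutralization, $K$ single-antenna relays let $K$ source--destination pairs achieve the cut-set value of $K$ DoF \cite{Gou,SA}. Much less is known when the traffic flows in both directions. For a single pair, two-way relaying doubles the DoF, because the relay only has to forward the sum of the two messages \cite{Rankov}. For several pairs, the signals of two partners reach the relay antennas from different directions, and their sum is hard to isolate. With one multi-antenna relay and three or more pairs, the DoF has been found only when the relay has very few or very many antennas \cite{Tian,Liu}. With separate relays, even the network of two pairs and two relays has only been placed between $2$ and $8/3$ DoF \cite{Ash}.

Our goal is to \emph{determine the DoF of fading $K$-pair two-way relay networks for every antenna configuration}. We build on the ergodic interference neutralization of Jeon, Wang, and Gastpar \cite{JWG}. Their idea is to find a map of channel matrices that preserves the fading distribution and makes a linear scheme interference-free, and then to match time slots according to this map. They apply it between the two hops of a one-way network. We apply it within a hop, using maps that slightly mix the channel vectors of two partners. Such maps nearly preserve every continuous distribution, and comparing the matched slots exposes sums of the partners' symbols.

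We show that the resulting schemes are optimal. For one relay, the converse comes from a Brascamp--Lieb inequality. For separate relays, it combines constraints from both hops. Together, the two results identify exactly when cooperation among the relay antennas increases the DoF. Table \ref{table:summary} compares them with the earlier results known to us.

\begin{table}[t!]
\caption{Existing and new DoF results for $K$-pair two-way relay networks.}
\label{table:summary}
\centering
\begin{tabular}{c|c|c|c}
& One relay with $N$ antennas & Two-way $2\times2\times2$ network & $N$ separate relays\\
\hline\hline
Existing & Known if $N/M\le 2+2/K$ & Between $2$ \cite{Gou} & Open in general\\
& or $N/M\ge 2K-2$ \cite{Tian,WJ,Liu} & and $8/3$ \cite{Ash} &\\
\hline
This paper & All $K,M,N$ (Theorem \ref{th:joint}) & $8/3$ & All $K,M,N$ (Theorem \ref{th:sep})\\
\hline
\end{tabular}
\end{table}

\subsection{Related Work}
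\subsubsection{Two-way relaying}
The multi-pair model is a special case of the multi-way relay channel \cite{Gunduz}. Signal space alignment \cite{Lee} steers two partners into a common direction at the relay, which requires $N<2M$. Tian and Yener \cite{Tian} found configurations in which the cut-set bound is met, and Wang and Jafar \cite{WJ} treated two pairs. The closest work is that of Liu and Tao \cite{Liu}. They align the partners after a projection at the relay, and they prove a genie-aided upper bound that matches their scheme in the ranges of Table \ref{table:summary}. For separate relays, neutralization within a single slot uses a number of relays quadratic in $K$ \cite{Rankov}. Ashraphijuo, Aggarwal, and Wang \cite{Ash} proved the bound $8/3$ for the two-way $2\times2\times2$ network and attained it when the relays have caches. These two-way schemes work on fixed channels, whereas ours need time variation.

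\subsubsection{Ergodic matching and subspace methods}
Matching of channel states goes back to ergodic interference alignment \cite{Nazer} and neutralization \cite{JCJ,JWG}. The last step of our scheme for separate relays is the aligned network diagonalization of Shomorony and Avestimehr \cite{SA}. DoF curves with linear pieces and a curved part are familiar from multi-antenna interference channels \cite{WGJ,WSJ}. Sun \cite{Sun} recently found this shape for generic distributed linear computation and for a many-to-one interference channel over finite fields. Our subspace computation uses the reflections of \cite{BGP} and the tight fusion frames of \cite{Casazza}, and the set of antenna ratios that emerges is known from the study of sums of projections \cite{KRS}. The passage from Brascamp--Lieb inequalities to entropy inequalities follows \cite{Carlen}.

\subsection{Paper Organization}
Section \ref{sec:setup} gives the model, and Section \ref{sec:main} states the results. Section \ref{sec:ach} develops the schemes. Section \ref{sec:conv} proves the matching upper bounds, and Section \ref{sec:concl} concludes. Two technical lemmas are proved in the appendices.

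\begin{table}[t!]
\caption{Notation}
\label{table:notation}
\centering
\begin{tabular}{|c|c|}
\hline
$[K]$, $(a)^+$, $\jmath$ & $\{1,\dots,K\}$, $\max\{a,0\}$, $\sqrt{-1}$\\
\hline
$\bar{\mb x}$ & $\mb x$ rounded entrywise to the nearest Gaussian integer\\
\hline
$\Ent(\cdot)$, $h(\cdot)$ & Entropy and differential entropy, in bits\\
\hline
$\mc V^\perp$ & Annihilator of $\mc V$ under the bilinear form $\mb u^T\mb v$\\
\hline
Generic & Outside a proper algebraic subset\\
\hline
\end{tabular}
\end{table}

\section{Problem Formulation}\label{sec:setup}
This section defines the network and its DoF. Table \ref{table:notation} lists our notation.

\subsection{Fading $K$-Pair Two-Way Relay Networks}
There are $K\ge2$ pairs. Pair $k$ consists of the partners $(k,1)$ and $(k,2)$, each with $M$ antennas, so there are $J:=2KM$ user antennas in total. The $N$ relay antennas form either one \emph{joint relay} or $N$ single-antenna \emph{separate relays}. All nodes are full duplex, and the only links are those between users and relay antennas. The uplink and the downlink at time $t$ are
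\begin{equation}
\mb y_R[t]=\mb H[t]\mb x[t]+\mb z_R[t],\qquad \mb y[t]=\mb G[t]\mb x_R[t]+\mb z[t],
\end{equation}
where $\mb H[t]\in\CC^{N\times J}$, $\mb G[t]\in\CC^{J\times N}$, and the noise entries are independent $\mc{CN}(0,1)$ variables. We write $\mb x_k,\mb y_k\in\CC^{2M}$ for the parts of $\mb x,\mb y$ that belong to pair $k$, and $\mb x_{k,i},\mb y_{k,i}$ for those of user $(k,i)$. Every node has average power at most $P$.

The states $(\mb H[t],\mb G[t])$ are independent and identically distributed (i.i.d.) over time and independent of the noise. We assume that \emph{each of $\mb H[t]$ and $\mb G[t]$ has a density and finite second moments}. The two matrices may be dependent, so reciprocal channels are included. All nodes know the current and past states.

\subsection{Ergodic Sum Capacity and Degrees of Freedom}
User $(k,i)$ has an independent uniform message $W_{k,i}$ of rate $R_{k,i}$ for its partner. Its input at time $t$ is a function of its message, its past outputs, and the states up to time $t$. The input of a relay is a function of that relay's past outputs and the same states. After $n$ slots, each user decodes from its outputs, its own message, and the states. The ergodic sum capacity $C_{\operatorname{sum}}(P)$ is the supremum of $R=\sum_{k,i}R_{k,i}$ over code sequences with vanishing error probability. The DoF is $\lim_{P\to\infty}C_{\operatorname{sum}}(P)/\log P$. We denote it by $\djo$ for a joint relay and by $\dse$ for separate relays. Our proofs show that both limits exist.

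\section{Main Results}\label{sec:main}
Both results depend on the antenna ratio $\alpha:=N/(2M)$.

\subsection{Degrees of Freedom for a Joint Relay}
For $K\ge4$, let
\begin{equation}
\xi_0=0,\qquad \xi_1=1,\qquad \xi_{i+2}=\frac{K-\xi_i}{K-\xi_i-1}.
\end{equation}
This sequence increases to $\xi:=(K-\sqrt{K^2-4K})/2\le2$. Define the closed set
\begin{equation}
\mc A_K:=\{\xi_i:i\ge0\}\cup[\xi,K-\xi]\cup\{K-\xi_i:i\ge0\},
\end{equation}
and put $\mc A_2:=\{0,1,2\}$ and $\mc A_3:=\{0,1,\frac32,2,3\}$. For $\alpha\in[0,K]$, let $\alpha^-$ be the largest element of $\mc A_K$ that is at most $\alpha$, and let $\alpha^+$ be the smallest element that is at least $\alpha$.

\begin{theorem}\label{th:joint}
For the fading $K$-pair two-way relay network with a joint relay,
\begin{equation}\label{eq:joint}
\djo=2K\min\left\{\frac{N}{K+\alpha^-},\ \frac{2M\alpha^+}{K+\alpha^+}\right\}
\end{equation}
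if $N\le 2KM$, and $\djo=2KM$ otherwise.
\end{theorem}
\begin{proof}
See Sections \ref{sub:achjoint} and \ref{sub:convjoint}.
\end{proof}

The upper bound of \cite{Liu} corresponds to \eqref{eq:joint} with only the integers of $\mc A_K$ retained. Theorem \ref{th:joint} therefore improves both the known schemes and the known converse. For $\alpha\in\mc A_K$, the formula reduces to $4KMN/(2KM+N)$.

\begin{example}[Three pairs]
Let $K=3$. For $N/M$ in $(0,2]$, $[2,3]$, $[3,4]$, and $[4,6]$, the DoF is $\min\{2N,3M\}$, $\min\{3N/2,4M\}$, $\min\{4N/3,24M/5\}$, and $\min\{6N/5,6M\}$, respectively. The range $8/3<N/M<4$ was open.
\end{example}

\subsection{Degrees of Freedom for Separate Relays}
\begin{theorem}\label{th:sep}
For the fading $K$-pair two-way relay network with $N$ separate relays,
\begin{equation}\label{eq:sep}
\dse=\begin{cases}
\min\left\{2N,\dfrac{4KM}{K+1}\right\}, & N\le 2M,\\[3mm]
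\dfrac{4KMN}{2KM+N}, & 2M\le N\le 2KM,\\[3mm]
2KM, & N\ge 2KM.
\end{cases}
\end{equation}
\end{theorem}
\begin{proof}
See Sections \ref{sub:achsep} and \ref{sub:convsep}.
\end{proof}

Comparing the two theorems, $\djo>\dse$ if and only if $1<\alpha<K$ and $\alpha\notin\mc A_K$.

\begin{example}[Single-antenna nodes]
Let $M=1$. Then $\dse=4KN/(2K+N)$ for $2\le N\le2K$. For $N=K$ this equals $4K/3$, so two-way traffic multiplies the DoF of the $K\times K\times K$ network by exactly $4/3$. For $N=K=2$, the bound $8/3$ of \cite{Ash} is attained without caches. Relay cooperation helps only when $N=2K-1$. For instance, two pairs and three relay antennas have $\djo=4$ and $\dse=24/7$.
\end{example}

\section{Ergodic Signal Alignment and Neutralization}\label{sec:ach}
Surplus relay antennas can be switched off, so we assume $N\le J$ in this section.

\subsection{High-Level View}
Take $M=1$ and ignore the noise. Suppose that two partners have the uplink vectors $(\mb h_1,\mb h_2)$ in a reference slot and $(\mb h_1+\delta\mb h_2,\mb h_2)$ in a matched slot. The first user sends $u$ in both slots. The second sends $v$ and then $v+\delta v'$. The two received vectors differ by
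\begin{equation}
\delta\,\mb h_2(u+v').
\end{equation}
Any other pair whose channel is the same in both slots can repeat its symbols and disappear from the difference. Thus each relay antenna obtains a sum of the partners' symbols by a local subtraction, although $\mb h_1$ and $\mb h_2$ are not parallel.

A reference slot carries one symbol from each of the $2K$ users, and each matched slot turns $N$ of these symbols into sums. Hence $2K$ sums, which contain $4K$ symbols, take $1+2K/N$ slots. The transposed scheme returns the sums on the downlink. This suggests $4KN/(2K+N)$ DoF. Since $\delta$ can be small, matched states are nearly as likely as reference states, and nearly all slots can be used.

\subsection{Block-Wise Ergodic Matching}
Consider a tuple $\omega=(\mb H^{(1)},\dots,\mb H^{(L)},\mb G^{(1)},\dots,\mb G^{(L)})$ of channel matrices, and let user $(k,i)$ hold a vector $\mb u_{k,i}\in\CC^{D_k}$. We say that $\omega$ \emph{supports} $(D_1,\dots,D_K)$ if there are linear precoders at the users, linear relay maps from the $L$ uplink slots to the $L$ downlink slots, and linear receive filters such that, without noise, both users of every pair $k$ obtain $\mb u_{k,1}+\mb u_{k,2}$. These maps may depend on all of $\omega$. A separate relay may act only on its own observations.

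\begin{lemma}\label{lem:match}
Fix $L$ and $(D_1,\dots,D_K)$. Suppose that for every $\epsilon>0$ there is a random tuple that almost surely supports $(D_1,\dots,D_K)$, and in which each $\mb H^{(t)}$ and each $\mb G^{(t)}$ is within total variation distance $\epsilon$ of the true uplink and downlink distribution, respectively. Then $\frac2L\sum_kD_k$ DoF are achievable.
\end{lemma}
\begin{proof}
We adapt the partitioning argument of \cite{JWG}.

\emph{Partitioning and grouping of channel space.}
Let $\nu$ be the law of the tuple. For each of its $2L$ components, let $\nu_t$ be the marginal, let $\mu_t$ be the true law, and put $g_t=\min\{1,d\mu_t/d\nu_t\}$, using the absolutely continuous part of $\mu_t$. Let $\mc S_B$ be the set of tuples of norm at most $B$ that support $(D_1,\dots,D_K)$ with all coefficients bounded by $B$. This set is compact, and $\nu(\mc S_B)\ge1-\epsilon$ for large $B$. The measure $\nu':=1_{\mc S_B}(\prod_tg_t)\,\nu$ has mass at least $1-(2L+1)\epsilon$, and its marginals are bounded above by the true laws.

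Let $P\ge1$. Partition the two channel spaces into cubes of diameter $P^{-1/2}$, and call a product of $2L$ cubes a cell. Finitely many cells $\tau$ have $\nu'(\tau)>0$. In each of them, fix a tuple from $\mc S_B$ together with its linear maps.

\emph{Transmission scheme.}
Divide time into sub-blocks of length $n_B$. A batch consists of $\lfloor(1-\epsilon)n_B\nu'(\tau)/L\rfloor$ copies of the scheme of each cell $\tau$. Each copy requests $L$ uplink slots in one sub-block and $L$ downlink slots in the next, with channels in the cubes of $\tau$. Whenever the current channel falls in a cube, the nodes serve the next open request for that cube. The number of requests for any cube is at most $1-\epsilon$ times its expected number of occurrences. All requests are therefore served with probability tending to one as $n_B\to\infty$. Incomplete copies are discarded.

The symbols are independent and uniform on a disc of radius $\kappa\sqrt P$, and the relays scale their signals by $\kappa$. A small $\kappa>0$ independent of $P$ meets all power constraints. The channel mismatch is at most $P^{-1/2}$, and it multiplies signals of size $O(\sqrt P)$. After subtracting its own symbol, each user thus obtains each symbol of its partner with mean square error at most some $\sigma^2$ independent of $P$, conditionally on the states. A complete batch provides mutual information at least $\log(\kappa^2P/(e\sigma^2))$ per symbol.

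Start a new batch in every sub-block. The even batches are i.i.d., and so are the odd ones. Random coding over each of these two sequences, with all errors treated as noise, achieves at least
$(1-\epsilon)(1-(2L+1)\epsilon)\frac2L\sum_kD_k$ DoF. Let $\epsilon\to0$.
\end{proof}

We use Lemma \ref{lem:match} with two observations. First, if $\mb E$ has a density, then the law of $\mb E\mb B$ tends to that of $\mb E$ in total variation as $\mb B\to\mb I$. This follows by approximating the density in $L^1$ by continuous functions of compact support. Second, if an uplink scheme realizes a linear map over the channels $\mb H^{(t)}$, then transposing every operation realizes the transposed map over the downlink channels $(\mb H^{(t)})^T$. Operations that are local to a node remain local. In particular, the transpose of adding two partners' symbols is delivering one symbol to both.

\subsection{Achievable DoF for a Joint Relay}\label{sub:achjoint}
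Let $\mb E=[\mb E_1,\dots,\mb E_K]$ with $\mb E_k\in\CC^{N\times a}$. For a tuple $\mc F=(\mc F_1,\dots,\mc F_K)$ of subspaces of $\CC^a$, put
\begin{equation}
f(\mc F):=\frac1K\sum_k\dim\mc F_k,\qquad e(\mc F):=\dim\sum_k\mb E_k\mc F_k.
\end{equation}

\begin{lemma}\label{lem:sub}
Let $a\ge1$, $0\le N\le Ka$, and $\alpha=N/a$. For generic $\mb E$, every tuple $\mc F$ satisfies
\begin{equation}\label{eq:sub}
e(\mc F)\ge\alpha^-f(\mc F)\quad\text{and}\quad N-e(\mc F)\le\alpha^+\big(a-f(\mc F)\big).
\end{equation}
If $\alpha\notin\mc A_K$, exactly one tuple satisfies both with equality.
\end{lemma}
\begin{proof}
See Appendix I.
\end{proof}

Take $a=2M$ and a generic $\mb E$. Let $\mc F^*$ be the tuple singled out in Lemma \ref{lem:sub}, or the zero tuple if $\alpha\in\mc A_K$. In either case, equality holds in both parts of \eqref{eq:sub}. Write $f^*=f(\mc F^*)$, and let $d$ be the minimum in \eqref{eq:joint}. It is rational, and $0<d\le M$. We construct a scheme with $D_k=dL$ over $L$ slots in which pair $k$ has the channels $\mb E_k\mb B_{k,t}$, $t\in[L]$, for invertible $a\times a$ matrices $\mb B_{k,t}$.

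\subsubsection{Signal spaces}
If $d\le f^*$, put $l_1=Ld/f^*$ and $l_2=0$. Otherwise, put $l_1=L$ and $l_2=L(d-f^*)/(a-f^*)$. Choose $L$ so that $l_1$ and $l_2$ are integers. Let $\mc C_i\subseteq\CC^L$ be spanned by the first $l_i$ columns of a generic $L\times L$ matrix $\mb C$, and define
\begin{equation}
\mc U_k:=\mc F_k^*\otimes\mc C_1+\CC^a\otimes\mc C_2,\qquad
\mc I:=\Big(\sum_k\mb E_k\mc F_k^*\Big)\otimes\mc C_1+\CC^N\otimes\mc C_2.
\end{equation}
We view $\mb u\in\mc U_k$ as a sequence $(\mb u(t))_{t\in[L]}$ in $\CC^a$. Then $(\mb E_k\mb u(t))_t\in\mc I$, and $\sum_k\dim\mc U_k=KdL$. The codimension of $\mc I$ in $\CC^N\otimes\CC^L$ is $(N-\alpha^-d)L$ in the first case and $\alpha^+(a-d)L$ in the second. By the definition of $d$, it is at least $KdL$.

\subsubsection{Assigning symbols to slots}
Attach two subspaces to each index $(k,t)\in[K]\times[L]$. The first consists of the linear functionals on $\bigoplus_{k'}\mc U_{k'}$ that depend only on $\mb u_k(t)$. The second is the column space of $\mb E_k$, placed in slot $t$ and taken modulo $\mc I$. For a set $\mc P$ of indices, let $\rho_1(\mc P)$ and $\rho_2(\mc P)$ be the dimensions of the sums of the respective subspaces. Both functions are submodular. On the full index set, $\rho_1=KdL$, and $\rho_2\ge KdL$ because $\mb E$ has rank $N$.

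Both functions are invariant under permutations of the pairs and of the slots. To see this, note that $\mc F^*$ is determined by $\mb E$ through algebraic conditions. By Chevalley's theorem, the set of $(\mb E,\mb C)$ that yields a given $(\rho_1,\rho_2)$ is constructible, so all generic $(\mb E,\mb C)$ yield the same two functions. Permuting the blocks of $\mb E$ or the rows of $\mb C$ permutes their arguments, which proves the invariance. In particular, $\dim\mc U_k=dL$ for all $k$.

The successive increments of $\rho_i$ along any ordering of the indices sum to at most $\rho_i(\mc P)$ on every $\mc P$. Averaging over the above permutations gives $d|\mc P|\le\rho_i(\mc P)$. Hence the constant vector $d_{k,t}=d$ lies in the polytope
\begin{equation}\label{eq:poly}
0\le d_{k,t}\le M,\qquad \sum_{(k,t)\in\mc P}d_{k,t}\le\min\{\rho_1(\mc P),\rho_2(\mc P)\}\quad\text{for all }\mc P.
\end{equation}
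This is an intersection of two integral polymatroids, the first truncated at $M$, so its vertices are integral \cite{Edmonds}. It therefore contains an integer vector with total at least $KdL$. The constraints from $\rho_1$ force $\sum_td_{k,t}=dL$ for each $k$.

Rado's theorem \cite{Rado} states that one can pick prescribed numbers of jointly independent vectors from given subspaces if, for every subfamily, the dimension of its sum is at least its prescribed total. We thus obtain $\mb S_{k,t}\in\CC^{d_{k,t}\times a}$ and $\mb T_{k,t}\in\CC^{a\times d_{k,t}}$ with the following properties.
\begin{itemize}
\item[(S)] For each $k$, the map $\mb u\mapsto(\mb S_{k,t}\mb u(t))_t$ is injective on $\mc U_k$.
\item[(T)] The columns of all the matrices $\mb E_k\mb T_{k,t}$, each placed in its slot, are independent modulo $\mc I$.
\end{itemize}

\subsubsection{Choosing the matched channels}
Now let $\mb T_{k,t}$ be the first $d_{k,t}$ columns of an invertible matrix $\mb R_{k,t}$, and let $\mb S_{k,t}$ be the last $d_{k,t}$ rows of $\mb R_{k,t}^{-1}$. Each of (S) and (T) holds for some choice of the $\mb R_{k,t}$, so both hold for a generic choice. Since $d_{k,t}\le M$, there is an $M\times M$ matrix $\mb J_{k,t}$ with an identity block of size $d_{k,t}$ in its upper right corner and zeros elsewhere. For invertible $\mb B_{k,t}$, define the projection
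\begin{equation}
\mb\Pi_{k,t}:=\mb B_{k,t}\begin{bmatrix}\mb 0&\mb 0\\ \mb 0&\mb I_M\end{bmatrix}\mb B_{k,t}^{-1},
\end{equation}
and consider the map
\begin{equation}
\Gamma:\ \bigoplus_k\mc U_k\to(\CC^N\otimes\CC^L)/\mc I,\qquad (\mb u_k)_k\mapsto\Big(\sum_k\mb E_k\mb\Pi_{k,t}\mb u_k(t)\Big)_t.
\end{equation}
For the choice
\begin{equation}
\mb B_{k,t}=\mb R_{k,t}\begin{bmatrix}\mb I&\lambda\mb J_{k,t}\\ \mb 0&\mb I\end{bmatrix},
\end{equation}
the matrix $\mb\Pi_{k,t}$ equals $\lambda\mb T_{k,t}\mb S_{k,t}$ plus a term independent of $\lambda$. So $\Gamma=\Gamma_0+\lambda\Gamma_1$, and $\Gamma_1$ is injective by (S) and (T). Thus $\Gamma$ is injective for large $\lambda$, and hence for generic $(\mb B_{k,t})$.

\subsubsection{Encoding and relaying}
User $(k,i)$ represents its $dL$ symbols by $\mb u_{k,i}\in\mc U_k$. In slot $t$, user $(k,1)$ sends the first $M$ entries of $-\mb B_{k,t}^{-1}\mb u_{k,1}(t)$, and user $(k,2)$ sends the last $M$ entries of $\mb B_{k,t}^{-1}\mb u_{k,2}(t)$. The relay receives
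\begin{equation}
-\sum_k\mb E_k\mb u_{k,1}(t)+\sum_k\mb E_k\mb\Pi_{k,t}\big(\mb u_{k,1}(t)+\mb u_{k,2}(t)\big).
\end{equation}
The first sequence lies in $\mc I$. The relay projects it out and inverts $\Gamma$, which gives all the sums.

For almost every $\mb E$, this works for almost every $(\mb B_{k,t})$. By Fubini's theorem, there are fixed matrices $\mb B_{k,t}$, arbitrarily close to $\mb I$, for which it works for almost every $\mb E$. Draw $\mb E$ from the uplink distribution. On the downlink, use the transposed scheme with a base matrix distributed as $\mb G[t]^T$. Lemma \ref{lem:match} now gives $\djo\ge2Kd$.

\subsection{Achievable DoF for Separate Relays}\label{sub:achsep}
Index the user antennas by $j\in[J]$, and let $j'$ be the antenna in the same position at the partner. Put
\begin{equation}
w:=\big(N-K(2M-N)^+\big)^+.
\end{equation}
For $N\le J$, the right side of \eqref{eq:sep} equals $2NJ/(J+w)$.

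We use a family $\mc J_1,\dots,\mc J_S$ of $w$-element subsets of $[J]$. If $N\ge2M$, take all such subsets. If $N<2M$, take those that never contain both $j$ and $j'$ and that contain at most $(N-M)^+$ antennas of any user. This family is nonempty. Indeed, if $w>0$, then $N>M$, each pair can supply $\min\{M,2(N-M)\}$ antennas, and $w\le3N-4M\le2\min\{M,2(N-M)\}$. By symmetry, every antenna lies in the same number $l=Sw/J$ of subsets. Fix $\mb c_1,\dots,\mb c_S\in\CC^l$ such that any $l$ of them are independent. When $w=0$, we have $S=1$ and $l=0$.

\subsubsection{Forming the sums}
A group consists of $l$ reference slots with channel $\mb E=[\mb e_1,\dots,\mb e_J]$ and $S$ matched slots. The channel $\mb E^{(s)}$ of matched slot $s$ is obtained by replacing $\mb e_{j'}$ with $\mb e_{j'}+\delta\mb e_j$ for every $j\in\mc J_s$, where $0<\delta<1$.

Antenna $j$ holds a symbol $\beta_{j,s}$ for each $s$ with $j\in\mc J_s$, and a symbol $\gamma_{j,s}$ for each $s$ with $j'\in\mc J_s$. Put $\beta_{j,s}=0$ for $j\notin\mc J_s$. The antenna finds the vector $\mb v_j\in\CC^l$ that solves the $l$ equations
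\begin{equation}
\mb c_s^T\mb v_j+\delta\beta_{j,s}=\gamma_{j,s}\qquad\text{for all $s$ with } j'\in\mc J_s.
\end{equation}
It sends $\mb v_j$ over the reference slots and $\mb c_s^T\mb v_j+\delta\beta_{j,s}$ in matched slot $s$. In that slot, the relays receive
\begin{equation}\label{eq:diff}
\sum_{j\in[J]}\mb e_j\,\mb c_s^T\mb v_j+\delta\sum_{j\in\mc J_s}\mb e_j(\beta_{j,s}+\gamma_{j',s}).
\end{equation}
Each relay removes its entry of the first term by applying $\mb c_s^T$ to its own reference observations.

If $N<2M$, we add $N-w$ further sums to each matched slot by ordinary signal space alignment \cite{Lee}. Fix integers $0\le r_k\le2M-N$ with $\sum_kr_k=N-w$. Pair $k$ chooses $r_k$ vectors $(\mb p,-\mb q)$ in the kernel of its $N\times2M$ block of $\mb E^{(s)}$. For each of them, the partners send one symbol each along $\delta\mb p$ and $\delta\mb q$, and the two symbols arrive along the same vector.

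After dividing by $\delta$, relay $m$ therefore holds entry $m$ of $\mb U_s\boldsymbol\sigma_s$. Here $\mb U_s$ is an $N\times N$ matrix, and each entry of $\boldsymbol\sigma_s$ is the sum of two symbols chosen freely by two partners.

No nonzero polynomial vanishes on all the possible matrices $\mb U_s$. For $N\ge2M$, this holds because $\mb U_s$ is a submatrix of $\mb E$. For $N<2M$, we show that every invertible matrix occurs for some $\mb E^{(s)}$ whose $K$ blocks all have rank $N$. If $N\le M$, then $w=0$, and it suffices to give every user a channel of rank $N$. If $N>M$, note that the columns $\mb e_j$, $j\in\mc J_s$, appear unchanged in $\mb E^{(s)}$. For each pair, extend its prescribed aligned vectors and the prescribed columns of its two users to three lists of sizes $2M-N$, $N-M$, and $N-M$ that together form a basis of $\CC^N$. Give both users the first list as columns, and give each user its own remaining list, in the required positions. This produces the prescribed $\mb U_s$.

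\subsubsection{Neutralization}
On the downlink, we use the transposed scheme with a second base matrix $\tilde{\mb E}$. If relay $m$ supplies entry $m$ of a vector $\mb r_s$, then both partners associated with entry $i$ of $\boldsymbol\sigma_s$ obtain entry $i$ of $\tilde{\mb U}_s^T\mb r_s$. For each $s$, we have thus created an $N\times N\times N$ network, which we diagonalize as in \cite{SA}.

Fix an integer $Q\ge1$, and take $\ell=(Q+1)^{N^2}$ groups on each hop, with matrices $\mb U_{s,g}$ and $\tilde{\mb U}_{s,g}$, $g\in[\ell]$. The polynomials in the entries of an $N\times N$ matrix $\mb Z$ with degree at most $Q$ in each entry form a space of dimension $\ell$. We require that such a polynomial be determined by its values at the points $\mb U_{s,g}$, and also by its values at the points $\mb Z_g:=(\tilde{\mb U}_{s,g}^T)^{-1}$. By the preceding paragraph, this is a nonempty Zariski-open condition on the base matrices and kernel vectors. The kernel vectors form a vector bundle over the base matrices with full-rank blocks. Hence generic base matrices admit a choice of kernel vectors that meets the requirement.

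For each $s$ and each $i\in[N]$, the two associated partners write $Q^{N^2}$ symbols each as the coefficients of a polynomial of degree less than $Q$ in every entry. In group $g$, they use the values of their polynomials at $\mb U_{s,g}$ as their symbols. Let $p_i$ be the sum of the two polynomials, and let $\mb p=(p_i)_i$. Relay $m$ obtains the values of $q_m(\mb Z):=[\mb Z\,\mb p(\mb Z)]_m$ at the points $\mb U_{s,g}$, so it can interpolate $q_m$. In downlink group $g$, it supplies $q_m(\mb Z_g)$. The partners then obtain entry $i$ of
\begin{equation}
\tilde{\mb U}_{s,g}^T\mb Z_g\,\mb p(\mb Z_g)=\mb p(\mb Z_g),
\end{equation}
and they interpolate $p_i$.

This delivers $SNQ^{N^2}$ sums in $(S+l)(Q+1)^{N^2}$ slots. Draw the base matrices independently from the distributions of $\mb H[t]$ and $\mb G[t]^T$, and apply Lemma \ref{lem:match} with $\delta\to0$. Letting $Q\to\infty$ gives $\dse\ge2NS/(S+l)=2NJ/(J+w)$.

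\section{Degrees of Freedom Characterization}\label{sec:conv}
We now prove the upper bounds. Fix $P\ge2$ and a sequence of codes with sum rate $R$ and vanishing error probability. Put $\Lambda:=n\log P$. We write $A\lesssim B$ if, for every $\epsilon>0$, there is a constant $c_\epsilon$ independent of $P$ and of the codes such that $A\le B+\epsilon\Lambda+c_\epsilon n$ for all large $n$. All information quantities involving the code are conditioned on the entire state sequence, which we omit.

We use the following standard estimates. A Gaussian-integer vector of dimension $m$ and second moment $p$ has entropy at most $m\log(1+p)+O(1)$. An event of probability at most $\epsilon$, determined by the states, therefore contributes at most $\epsilon m\log(1+p)+O(1)$ to its conditional entropy. Let $\mb b[t]=\mb A[t]\mb a[t]+\mb n[t]$ consist of any $m$ outputs of either hop, where $\mb a[t]$ is the input of that hop and $\mb n[t]$ is the noise. Then
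\begin{align}
\sum_t\big(h(\mb b[t])-h(\mb n[t])\big)&\lesssim m\Lambda,\label{eq:F1}\\
\sum_t\big(h(\mb b[t]\mid\bar{\mb a}[t])-h(\mb n[t])\big)&\lesssim0.\label{eq:F2}
\end{align}
Both follow from the Gaussian maximum-entropy bound, Jensen's inequality, and $\log(1+uv)\le\log(1+u)+\log(1+v)$. If $\mb a=(\mb a',\mb a'')$ and $\mb a'$ has $m$ entries, then also
\begin{equation}\label{eq:F3}
\sum_t\Ent(\bar{\mb a}'[t]\mid\mb b[t],\bar{\mb a}''[t])\lesssim0.
\end{equation}
Indeed, outside an event of probability $\epsilon$, both $\mb A[t]$ and the inverse of the relevant square submatrix are bounded, so $\bar{\mb a}'[t]$ can be estimated with bounded mean square error.

Let $W$ denote all the messages, let $W_k=(W_{k,1},W_{k,2})$, and define
\begin{equation}
\eta_k:=\Ent(W_k\mid\mb y^n),\qquad\eta:=\frac1K\sum_k\eta_k.
\end{equation}
Given $\mb y^n$, either message of a pair determines the other with high probability. Fano's inequality therefore gives
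\begin{equation}\label{eq:eta}
\eta\lesssim\frac{nR}{2K}.
\end{equation}

\begin{lemma}\label{lem:inputs}
For either type of relay, $\Ent(W\mid\bar{\mb x}^n,\mb y^n)\lesssim0$.
\end{lemma}
\begin{proof}
Let $u$ be a user, and let $-u$ stand for all the other users. By Fano's inequality, $nR_u\lesssim I(W_u;\bar{\mb x}^n,\mb y_R^n,\mb y^n\mid W_{-u})$. Expand this slot by slot in the order $\bar{\mb x}[t],\mb y_R[t],\mb y[t]$. The terms for $\mb y[t]$ vanish, because $\mb x_R[t]$ is a function of $\mb y_R^{t-1}$. The terms for $\mb y_R[t]$ are bounded by \eqref{eq:F2}. Since $\bar{\mb x}_{-u}[t]$ is a function of $(W_{-u},\mb y^{t-1})$, we obtain
\begin{equation}
nR_u\lesssim\sum_t\Ent(\bar{\mb x}_u[t]\mid\bar{\mb x}_{-u}[t],\bar{\mb x}^{t-1},\mb y^{t-1}).
\end{equation}
Summing over $u$ gives
\begin{equation}
nR\lesssim\sum_t\Ent(\bar{\mb x}[t]\mid\bar{\mb x}^{t-1},\mb y^{t-1})\overset{(a)}{=}\sum_tI(W;\bar{\mb x}[t]\mid\bar{\mb x}^{t-1},\mb y^{t-1})\le I(W;\bar{\mb x}^n,\mb y^n),
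\end{equation}
where $(a)$ holds because $\bar{\mb x}[t]$ is a function of $(W,\mb y^{t-1})$.
\end{proof}

Each user decodes from $M$ outputs, so Fano's inequality and \eqref{eq:F1} bound both DoF values by $2KM$. This settles $N\ge J$, and we assume $N\le J$ from now on.

\subsection{Upper Bound for a Joint Relay}\label{sub:convjoint}
Given the relay's observation, the input lies close to a coset of $\ker\mb H[t]$. The next lemma bounds its entropy on this coset by the entropies of the individual pairs.

\begin{lemma}\label{lem:BL}
Let $(\lambda,b)$ be either $(\alpha^-,0)$ or $(\alpha^+,2M\alpha^+-N)$. Let $T>J+b$, and let $\varphi_1,\dots,\varphi_T$ be linear forms on $\CC^J$ with integer coefficients, any $J$ of which are independent. There is a measurable function $C(\mb H)\ge0$, finite almost everywhere, such that every random Gaussian-integer vector $\mb v=(\mb v_1,\dots,\mb v_K)\in\CC^J$ with finite entropy satisfies
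\begin{equation}\label{eq:BL}
\Ent(\mb v)\le\Ent(\overline{\mb H\mb v})+\Big(1-\frac\lambda K\Big)\sum_k\Ent(\mb v_k)+\frac b{T-J}\sum_{i=1}^T\Ent(\varphi_i(\mb v))+C(\mb H).
\end{equation}
\end{lemma}
\begin{proof}
See Appendix II.
\end{proof}

\subsubsection*{Proof of Theorem \ref{th:joint}}
Let $Y=(\mb y_R^n,\mb y^n)$. In the slot-by-slot expansion of $I(W;Y)$, the terms for $\mb y[t]$ vanish, so \eqref{eq:F1} gives $I(W;Y)\lesssim N\Lambda$. By Lemma \ref{lem:inputs},
\begin{equation}\label{eq:j1}
nR\lesssim N\Lambda+\Ent(\bar{\mb x}^n\mid Y).
\end{equation}
Apply \eqref{eq:BL} to the conditional law of $\bar{\mb x}[t]$ given $(Y,\bar{\mb x}^{t-1})$. We do so when $C(\mb H[t])$ is below a constant, chosen so that the remaining states have probability at most $\epsilon$. On those states, we use the power bound.

The first term on the right of \eqref{eq:BL} is $O(1)$ on average, since $\overline{\mb H[t]\bar{\mb x}[t]}-\bar{\mb y}_R[t]$ has bounded second moment. Each form $\varphi_i$ contributes entropy at most $\Lambda+O(n)$ over the block. Summing over $t$ and dropping conditioning gives
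\begin{equation}\label{eq:j2}
\Ent(\bar{\mb x}^n\mid Y)\lesssim\Big(1-\frac\lambda K\Big)\sum_k\Ent(\bar{\mb x}_k^n\mid Y)+\frac{bT}{T-J}\Lambda\le(K-\lambda)\eta+\frac{bT}{T-J}\Lambda,
\end{equation}
where the last step holds because $\bar{\mb x}_k^n$ is a function of $(W_k,\mb y^n)$. Combine \eqref{eq:eta}, \eqref{eq:j1}, and \eqref{eq:j2}. Letting $n$, then $P$, and then $T$ tend to infinity yields
\begin{equation}
\djo\le\frac{2K(N+b)}{K+\lambda}.
\end{equation}
The two choices of $(\lambda,b)$ give the two terms in \eqref{eq:joint}. Together with Section \ref{sub:achjoint}, this proves Theorem \ref{th:joint}.

\subsection{Upper Bound for Separate Relays}\label{sub:convsep}
For $N\le2M$, the required bound follows from $\dse\le\djo$. Assume $2M\le N\le J$. For a set $\mc R$ of relays, define
\begin{equation}
\psi(\mc R):=\sum_t\Ent(\bar{\mb x}_{R,\mc R}[t]\mid\bar{\mb x}_{R,\mc R^c}[t],\mb y^{t-1}).
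\end{equation}
The following lemma is the downlink constraint.

\begin{lemma}\label{lem:down}
If $|\mc T|=2M$, then $\psi(\mc T)\lesssim2M\Lambda-\eta$.
\end{lemma}
\begin{proof}
Fix a pair $k$. By \eqref{eq:F3},
\begin{equation}
\psi(\mc T)\lesssim\sum_tI(\bar{\mb x}_{R,\mc T}[t];\mb y_k[t]\mid\bar{\mb x}_{R,\mc T^c}[t],\mb y^{t-1})\le h(\mb y_k^n)-h(\mb z_k^n).
\end{equation}
Moreover,
\begin{equation}
h(\mb y_k^n)\le I(W_k;\mb y^n)+h(\mb y_{k,1}^n\mid W_k)+h(\mb y_{k,2}^n\mid W_k).
\end{equation}
The first term equals $n(R_{k,1}+R_{k,2})-\eta_k$. User $(k,i)$ decodes its partner's message, so Fano's inequality and \eqref{eq:F1} give
\begin{equation}
h(\mb y_{k,i}^n\mid W_k)\lesssim h(\mb y_{k,i}^n\mid W_{k,i})-nR_{k,3-i}\lesssim M\Lambda-nR_{k,3-i}.
\end{equation}
Hence $\psi(\mc T)\lesssim2M\Lambda-\eta_k$. Average over $k$.
\end{proof}

\subsubsection*{Proof of Theorem \ref{th:sep}}
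Write $N=2M(K-q)+r$ with integers $q\ge0$ and $0\le r<2M$. Let $\mc Q$ be a set of $q$ pairs, let $\mc R$ be a set of $r$ relays, and put $Y=(\bar{\mb x}_R^n,\mb y^n,\mb y_{R,\mc R^c}^n)$.

Expand $I(W;Y)$ slot by slot in this order. Since the relays are separate, $\bar{\mb x}_{R,\mc R^c}[t]$ is a function of $\mb y_{R,\mc R^c}^{t-1}$. The terms for $\bar{\mb x}_R[t]$ therefore sum to at most $\psi(\mc R)$. The other terms are bounded by \eqref{eq:F2} and \eqref{eq:F1}, so
\begin{equation}\label{eq:s1}
I(W;Y)\lesssim\psi(\mc R)+(N-r)\Lambda.
\end{equation}
Given $W_{\mc Q}$ and $\mb y^n$, the inputs of the pairs in $\mc Q$ are known. The other pairs have $N-r$ antennas in total, so \eqref{eq:F3} gives $\Ent(\bar{\mb x}^n\mid W_{\mc Q},Y)\lesssim0$. By Lemma \ref{lem:inputs},
\begin{equation}\label{eq:s2}
\Ent(W\mid Y)\lesssim\sum_{k\in\mc Q}\eta_k.
\end{equation}

Fix a set $\mc T$ of $2M$ relays, and expand $\psi(\mc T)$ by the chain rule into one term per relay. For $\mc R\subseteq\mc T$, the terms indexed by $\mc R$ sum to at least $\psi(\mc R)$, because conditioning reduces entropy. The average of $\psi(\mc R)$ over the $r$-element subsets of $\mc T$ is thus at most $\frac r{2M}\psi(\mc T)$. Add \eqref{eq:s1} and \eqref{eq:s2}, average over these sets $\mc R$ and over all $\mc Q$, and apply Lemma \ref{lem:down}. This gives
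\begin{equation}
nR\lesssim(N-r)\Lambda+\frac r{2M}(2M\Lambda-\eta)+q\eta=N\Lambda+(K-\alpha)\eta.
\end{equation}
With \eqref{eq:eta}, we obtain $\dse\le2KN/(K+\alpha)=4KMN/(2KM+N)$. Together with Section \ref{sub:achsep}, this proves Theorem \ref{th:sep}.

\section{Conclusion}\label{sec:concl}
We determined the sum DoF of fading $K$-pair two-way relay networks for all $K$, $M$, and $N$, with and without cooperation among the relay antennas. Matching channel states lets the relays extract sums of partners' symbols even when their signals cannot be aligned in any single slot. The schemes rely on time variation, global channel knowledge, and long blocks. We have not determined whether fixed channels have the same DoF, nor the DoF when every user has messages for several others.

\section*{Appendix I\\Proof of Lemma \ref{lem:sub}}
Let $\theta(x):=x/(x-1)$. The following facts are immediate from the definition of $\mc A_K$.
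\begin{itemize}
\item The three smallest elements of $\mc A_K$ are $0$, $1$, and $K/(K-1)$.
\item The map $x\mapsto K-x$ is a decreasing involution of $\mc A_K$.
\item The map $\theta$ is a decreasing involution of $\mc A_K\cap(1,K]$. For $K\ge4$, this holds because $\theta(K-\xi_i)=\xi_{i+2}$ and $\theta(K-\xi)=\xi$.
\item For $K\ge4$, the set $\mc A_K$ contains $[2,K/2]$.
\end{itemize}
We prove by induction on $a+N$ that \eqref{eq:sub} holds for all tuples and that some tuple gives equality in both parts. The second claim is trivial for $\alpha\in\mc A_K$, where the zero tuple works.

\emph{Case 1: $N\le a$.} Each $\mb E_k$ is surjective, so $e\ge\max\{0,f-a+N\}$, which is \eqref{eq:sub}. The tuple $\mc F_k=\ker\mb E_k$ gives equality.

\emph{Case 2: $N>Ka/2$.} Put $N'=Ka-N<N$, and let the rows of $\mb E'=[\mb E'_1,\dots,\mb E'_K]$ form a basis of $\ker\mb E$. The claims depend only on the row spaces, and the row space of $\mb E'$ is generic when that of $\mb E$ is. Let $f'$ and $e'$ refer to $\mb E'$ and the tuple $(\mc F_k^\perp)_k$. Both $Kf-e$ and $N'-e'$ equal the dimension of $\ker\mb E\cap\bigoplus_k\mc F_k$, and $f'=a-f$. The inequalities \eqref{eq:sub} therefore become
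\begin{equation}
N'-e'\le(K-\alpha^-)(a-f'),\qquad e'\ge(K-\alpha^+)f'.
\end{equation}
These are the inequalities for $(a,N')$, and the cases of equality correspond.

\emph{Case 3: $a<N<2a$.} Let $\mc E_k$ be the column space of $\mb E_k$, which has dimension $a$. Enlarging each $\mc F_k$ to the full preimage of $\sum_k\mb E_k\mc F_k$ preserves $e$ and does not decrease $f$. It thus suffices to prove the claims for subspaces $\mc V\subseteq\CC^N$, with $e=\dim\mc V$ and $f=\frac1K\sum_k\dim(\mc V\cap\mc E_k)$. The spaces $\mc E_k^\perp$ are generic of dimension $a'=N-a<a$. With respect to them, $\mc V^\perp$ has $e'=N-e$ and $f'=a'-e+f$. The inequalities \eqref{eq:sub} become
\begin{equation}
(\alpha^--1)(N-e')\le\alpha^-(a'-f'),\qquad e'\ge\theta(\alpha^+)f'.
\end{equation}
If $\alpha\ge K/(K-1)$, these are the inequalities for $(a',N)$, whose ratio is $\theta(\alpha)\le K$, and the cases of equality correspond. Otherwise $\alpha^-=1$ and $\alpha^+=K/(K-1)$, and they read $f'\le a'$ and $e'\ge Kf'$. In this case $Ka'<N$, so the spaces $\mc E_k^\perp$ are independent. Both inequalities then hold, with equality for $\mc V^\perp=\bigoplus_k\mc E_k^\perp$.

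\emph{Case 4: $2a\le N\le Ka/2$.} Here $K\ge4$, $\alpha\in\mc A_K$, and $K\ge\lceil N/a\rceil+2$. By \cite{Casazza}, whenever $2a\le N$ and $K\ge\lceil N/a\rceil+2$, there are $K$ orthogonal projections $\mb P_k$ of rank $a$ on $\CC^N$ with $\sum_k\mb P_k=(Ka/N)\mb I$. Take their ranges as the column spaces of the $\mb E_k$, and let $\mb P$ project orthogonally onto $\sum_k\mb E_k\mc F_k$. Then
\begin{equation}
\frac{Ke}{\alpha}=\sum_k\operatorname{tr}(\mb P_k\mb P)\ge Kf,
\end{equation}
which is \eqref{eq:sub}. The matrices $\mb E$ that admit a violating tuple form a Zariski-closed set, because Grassmannians are projective. This example shows that the set is proper, which completes the induction.

For uniqueness, let $\alpha^-<y<\alpha^+$. By \eqref{eq:sub}, the tuples with equality in both parts are exactly the maximizers of $yf-e$, and they all have the same $f$. Under componentwise sum and intersection, $f$ is modular and $e$ is submodular. The sum of two maximizers is therefore a maximizer with the same $f$, so the two coincide.

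\section*{Appendix II\\Proof of Lemma \ref{lem:BL}}
We use the following result \cite[Theorem 2.5]{BCCT}. Let $\phi_i:\mathbb R^m\to\mathbb R^{m_i}$ be finitely many surjective linear maps, and let $0<c_i\le1$. If
\begin{equation}\label{eq:cond}
\chi(\mc V):=\sum_ic_i\dim\phi_i(\mc V)-\dim\mc V\ge0
\end{equation}
for every subspace $\mc V$, then $\int\prod_ig_i\circ\phi_i\le C\prod_i\|g_i\|_i$ for all nonnegative $g_i$ and some finite $C$. Here $\|g_i\|_i$ is the $\ell^{1/c_i}$ norm of the suprema of $g_i$ over the unit cubes.

Given sub-probability mass functions $p_i$ on $\mathbb Z^{m_i}$, let $g_i(\mb w)$ be the maximum of $p_i^{c_i}$ over a ball of fixed large radius around $\mb w$. The norms $\|g_i\|_i$ are bounded uniformly in $p_i$. Integrating over unit cubes gives
\begin{equation}\label{eq:disc}
\sum_{\mb v\in\mathbb Z^m}\prod_ip_i\big(\overline{\phi_i(\mb v)}\big)^{c_i}\le C'
\end{equation}
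with $C'$ independent of the $p_i$. For a random $\mb v$, let $p_i$ be the law of $\overline{\phi_i(\mb v)}$. Jensen's inequality then yields
\begin{equation}\label{eq:entBL}
\Ent(\mb v)\le\sum_ic_i\Ent\big(\overline{\phi_i(\mb v)}\big)+\log C'.
\end{equation}

Identify $\CC^J$ with $\mathbb R^{2J}$, and let $\mb H$ be generic. Use the map $\mb H$ with weight $1$, the coordinate projections $\pi_k$ onto the pairs with weight $1-\lambda/K$, and the forms $\varphi_i$ with weight $b/(T-J)$. Omit any map of weight zero. It remains to verify \eqref{eq:cond}.

Let $\mc V\ne\{\mb 0\}$ be a complex subspace, and put $\mc F_k=\pi_k\mc V$. Lemma \ref{lem:sub} with $\mb E=\mb H$ gives $e\ge\lambda f-b$. Since $\mc V\subseteq\bigoplus_k\mc F_k$,
\begin{equation}
\dim\mc V-\dim\mb H\mc V=\dim(\mc V\cap\ker\mb H)\le Kf-e\le\Big(1-\frac\lambda K\Big)\sum_k\dim\pi_k\mc V+b.
\end{equation}
At least $T-J$ of the forms are nonzero on $\mc V$, and their total weight is at least $b$. Hence $\chi(\mc V)\ge0$. For a real subspace $\mc V$, submodularity of $\chi$ and its invariance under multiplication by $\jmath$ give
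\begin{equation}
2\chi(\mc V)\ge\chi(\mc V+\jmath\mc V)+\chi(\mc V\cap\jmath\mc V)\ge0.
\end{equation}
So \eqref{eq:entBL} applies and gives \eqref{eq:BL}. The best constant in \eqref{eq:disc} is a supremum over finitely supported rational $p_i$, so it is measurable in $\mb H$.

\begin{thebibliography}{99}

\bibitem{Gou}
T.~Gou, S.~A. Jafar, C.~Wang, S.-W. Jeon, and S.-Y. Chung, ``Aligned interference neutralization and the degrees of freedom of the $2\times2\times2$ interference channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, 2012.

\bibitem{SA}
I.~Shomorony and A.~S. Avestimehr, ``Degrees of freedom of two-hop wireless networks: Everyone gets the entire cake,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, 2014.

\bibitem{Rankov}
B.~Rankov and A.~Wittneben, ``Spectral efficient protocols for half-duplex fading relay channels,'' \emph{IEEE J. Sel. Areas Commun.}, vol.~25, 2007.

\bibitem{Tian}
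Y.~Tian and A.~Yener, ``Degrees of freedom for the MIMO multi-way relay channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, 2014.

\bibitem{Liu}
K.~Liu and M.~Tao, ``Generalized signal alignment: On the achievable DoF for multi-user MIMO two-way relay channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, 2015.

\bibitem{Ash}
M.~Ashraphijuo, V.~Aggarwal, and X.~Wang, ``On the DoF of two-way $2\times2\times2$ relay networks with or without relay caching,'' \emph{IET Commun.}, vol.~11, 2017.

\bibitem{JWG}
S.-W. Jeon, C.-Y. Wang, and M.~Gastpar, ``Approximate ergodic capacity of a class of fading $2$-user $2$-hop networks,'' arXiv:1210.2182, 2012.

\bibitem{WJ}
C.~Wang and S.~A. Jafar, ``Degrees of freedom of the two-way relay MIMO interference channel,'' Univ. of California, Irvine, Tech. Rep., 2013.

\bibitem{Gunduz}
D.~G\"und\"uz, A.~Yener, A.~Goldsmith, and H.~V. Poor, ``The multiway relay channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, 2013.

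\bibitem{Lee}
N.~Lee, J.-B. Lim, and J.~Chun, ``Degrees of freedom of the MIMO Y channel: Signal space alignment for network coding,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, 2010.

\bibitem{Nazer}
B.~Nazer, M.~Gastpar, S.~A. Jafar, and S.~Vishwanath, ``Ergodic interference alignment,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, 2012.

\bibitem{JCJ}
S.-W. Jeon, S.-Y. Chung, and S.~A. Jafar, ``Degrees of freedom region of a class of multisource Gaussian relay networks,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, 2011.

\bibitem{WGJ}
C.~Wang, T.~Gou, and S.~A. Jafar, ``Subspace alignment chains and the degrees of freedom of the three-user MIMO interference channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, 2014.

\bibitem{WSJ}
C.~Wang, H.~Sun, and S.~A. Jafar, ``Genie chains: Exploring outer bounds on the degrees of freedom of MIMO interference networks,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, 2016.

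\bibitem{Sun}
H.~Sun, ``Capacity of generic symmetric distributed linear computation: The geometry of relations,'' arXiv:2611.09636, 2026.

\bibitem{BGP}
I.~N. Bernstein, I.~M. Gel'fand, and V.~A. Ponomarev, ``Coxeter functors and Gabriel's theorem,'' \emph{Russian Math. Surveys}, vol.~28, 1973.

\bibitem{Casazza}
P.~G. Casazza, M.~Fickus, D.~G. Mixon, Y.~Wang, and Z.~Zhou, ``Constructing tight fusion frames,'' \emph{Appl. Comput. Harmon. Anal.}, vol.~30, 2011.

\bibitem{KRS}
S.~A. Kruglyak, V.~I. Rabanovich, and Yu.~S. Samoilenko, ``On sums of projections,'' \emph{Funct. Anal. Appl.}, vol.~36, 2002.

\bibitem{Carlen}
E.~A. Carlen and D.~Cordero-Erausquin, ``Subadditivity of the entropy and its relation to Brascamp--Lieb type inequalities,'' \emph{Geom. Funct. Anal.}, vol.~19, 2009.

\bibitem{Edmonds}
J.~Edmonds, ``Submodular functions, matroids, and certain polyhedra,'' in \emph{Combinatorial Structures and Their Applications}. Gordon and Breach, 1970.

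\bibitem{Rado}
R.~Rado, ``A theorem on independence relations,'' \emph{Quart. J. Math.}, vol.~13, 1942.

\bibitem{BCCT}
J.~Bennett, A.~Carbery, M.~Christ, and T.~Tao, ``Finite bounds for H\"older--Brascamp--Lieb multilinear inequalities,'' \emph{Math. Res. Lett.}, vol.~17, 2010.

\end{thebibliography}

\end{document}
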